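\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathfrak{T}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An elementary proof of the variational limit in nonlocal models of adaptation with several resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat and Henry considered two selection-mutation models with any number of resources, one on $\RR^d$ and one on a finite
set. They showed that, along subsequences, $\ee\log u^\ee$ converges to the value of a variational problem, where $u^\ee$ is the
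population density and $\ee$ scales the mutations. We give a short proof of these results which uses no large deviation
principle, no stochastic calculus and no viscosity solutions. We compare $\ee\log u^\ee$ with a variational problem at fixed
$\ee$, before any limit is taken. On $\RR^d$, the two sides of the comparison come from a translation and a linear change of
variables in a Gaussian integral. On a finite set, they come from the volume of a simplex. The comparison has an explicit error,
and the triangle inequality previously imposed on mutation costs is not needed.
\end{abstract}

\section{Introduction}

Consider a population whose members differ by a trait $x\in\RR^d$, mutate, and compete for $r\geq1$ resources. When mutations are
small and time is accelerated accordingly, a standard model for its density is
\begin{equation}
\label{eq:PDE}
\partial_t u^\ee(t,x)=\frac{\ee}{2}\Delta u^\ee(t,x)+\frac1\ee\,u^\ee(t,x)R(x,v^\ee_t),
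\qquad u^\ee(0,x)=e^{-h_\ee(x)/\ee},
\end{equation}
where $v^\ee_t\in\RR^r$ has coordinates
\[
v^{i,\ee}_t=\int_{\RR^d}\Psi_i(x)u^\ee(t,x)\,dx,\qquad 1\leq i\leq r.
\]
Here $R(x,v)$ is the growth rate of trait $x$ when the resources are exploited at levels $v$. As $\ee\to0$, the population
concentrates where the limit of $\ee\log u^\ee$ vanishes, so the problem is to identify this limit.

The approach introduced in~\cite{DJMP} describes the limit by a constrained Hamilton-Jacobi equation. Convergence was proved for
one resource in~\cite{PB,BMP,LMP}, and for a particular model with several resources in~\cite{CJ}. For one resource, Calvez and
Lam~\cite{CL} identified the viscosity solution with a variational one, using the bounded variation of the limit of $v^\ee$.

For general $r$ and $R$, Champagnat and Henry~\cite{CH} obtained a variational formula directly, by a method going back to
Freidlin~\cite{Freidlin}. They write $u^\ee$ as a Feynman-Kac expectation, apply Schilder's theorem, adapt the proof of
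Varadhan's lemma to functionals depending on $\ee$, and establish regularity estimates on $\ee\log u^\ee$. They also treat a
finite trait space. There the rate function has non-compact level sets, which leads them to prove a specific large deviation
principle and to erase short excursions of paths. Jeddi~\cite{Jeddi} recently followed the same scheme for a mutation kernel with
exponential tails.

\medskip

We reprove the main results of~\cite{CH}: the variational representation and the regularity of the limit, in both models
(Theorems~4.2, 4.3, 7.7 and~7.9 there; numbers refer to the arXiv version of November 2017). The uniqueness theory
of~\cite[Section~8]{CH}, which needs further hypotheses, is not revisited. We keep the Feynman-Kac formula and the occupation
measures of $v^\ee$ from~\cite{CH}, and replace the whole large deviation argument by a comparison at fixed $\ee$. If $V^\ee$ is
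the value of the variational problem built on the environment $v^\ee$ itself, then
\[
\ee\log u^\ee-V^\ee=O(\sqrt\ee).
\]
It only remains to pass to the limit in a deterministic supremum. No regularity estimate on $\ee\log u^\ee$ is required.

The comparison rests on a finite-dimensional Gaussian inequality, Lemma~\ref{lem:Gauss}. Its lower bound is the classical
combination of a Cameron-Martin shift with Jensen's inequality. Upper bounds of this type are also known. They can be deduced from
the stochastic control formula of Bou\'e and Dupuis~\cite{BD} or from estimates on the Wills functional~\cite{Vitale}; see
also~\cite{Eldan} for bounds by Gaussian width and~\cite{Mourtada} for ellipsoids. The order $\sqrt\ee$ is familiar from vanishing
viscosity theory (see~\cite{CD} and its references). The simplification comes from the observation that, for the functionals
arising from~\eqref{eq:PDE}, a single linear substitution proves the upper bound. None of the results just quoted is used below.

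Section~\ref{sec:problem} contains the assumptions and a bound on $v^\ee$, and Section~\ref{sec:FK} the Feynman-Kac formula. The
main theorem is proved in Section~\ref{sec:limit}, and its counterpart for finitely many traits in Section~\ref{sec:finite}.

\section{Setting and preliminary estimates}
\label{sec:problem}

We write $\|v\|_1=|v_1|+\dots+|v_r|$ and make the following assumptions.
\begin{enumerate}
\item {\bf Assumptions on $\Psi_i$.} Each $\Psi_i$ belongs to $W^{2,\infty}(\RR^d)$ and is bounded below by a constant
$\Psi_{\min}>0$.

\item {\bf Assumptions on $R$.} There are constants $A,M>0$ and $0<v_-<v_{\min}<v_{\max}<v_+$ such that:
\begin{enumerate}
\item $R$ is continuous on $\RR^d\times\RR^r$;
\item $-A\leq\partial_{v_i}R\leq-A^{-1}$ for all $i$;
\item for $v\in\RR_+^r$, $R(\cdot,v)>0$ if $\|v\|_1<v_{\min}$, and $R(\cdot,v)<0$ if $\|v\|_1>v_{\max}$;
\item $R(\cdot,v)$ is bounded by $M$ and $M$-Lipschitz for every $v$ in the compact set
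\[
\HH=\{v\in\RR_+^r:\ v_-\leq\|v\|_1\leq v_+\}.
\]
\end{enumerate}

\item {\bf Assumptions on $h_\ee$.}
\begin{enumerate}
\item All the $h_\ee$ are $L$-Lipschitz, for some $L>0$;
\item $\|h_\ee-h\|_\infty\to0$ as $\ee\to0$, for some function $h$;
\item $\int e^{-h_\ee/\ee}\,dx$ stays in a compact subset of $(0,\infty)$.
\end{enumerate}
\end{enumerate}
These conditions follow from those of~\cite[Section~2]{CH}, where $v_-=v_{\min}/2$, $v_+=2v_{\max}$, and 2(d) is required in
$W^{2,\infty}$.

Let $P_t=e^{t\ee\Delta/2}$ and $g=e^{-h_\ee/\ee}$. The heat equation with a source in $C([0,T),L^1)$ has exactly one weak
solution in that space, given by Duhamel's formula. Hence the weak solutions of~\eqref{eq:PDE} in $C([0,T),L^1)$ are the
solutions of
\begin{equation}
\label{eq:Duhamel}
u^\ee(t)=P_tg+\int_0^tP_s\big[b_{t-s}\,u^\ee(t-s)\big]\,ds,\qquad b_t(x)=\frac{R(x,v^\ee_t)}{\ee}.
\end{equation}
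By 2(b) and 2(d), $R(\cdot,v)$ is bounded locally uniformly in $v$, and the nonlinearity is Lipschitz on bounded subsets of
$L^1$. Picard iteration thus gives a unique maximal solution, which is global unless its $L^1$ norm blows
up~\cite[Theorem~6.1.4]{Pazy}. This solution is positive by Proposition~\ref{prop:FK} below, whose proof uses
only~\eqref{eq:Duhamel}.

\begin{prop}[A priori estimates]
\label{prop:apriori}
There is a constant $C$ such that, for $\ee$ small enough, the solution is global, $\|v^\ee_t\|_1\leq C$ for all $t\geq0$, and
$v^\ee_t\in\HH$ for all $t\geq C\ee$.
\end{prop}

\begin{proof}
We follow the usual argument~\cite{PB,CH}. Let $\Psi=\sum_i\Psi_i$ and $\rho(t)=\|v^\ee_t\|_1=\int\Psi u^\ee(t)$. We may test the
equation against $\Psi$, after cutting off and mollifying it. Since $|\Delta\Psi|$ is bounded by a multiple of $\Psi$, this gives,
for $\ee\leq1$,
\begin{equation}
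\label{eq:rho}
\Big|\rho'(t)-\frac1\ee\int\Psi(x)R(x,v^\ee_t)u^\ee(t,x)\,dx\Big|\leq C_0\,\rho(t).
\end{equation}
Along each ray of $\RR_+^r$, 2(b) says that $R$ decreases at rate at least $A^{-1}$ with respect to $\|v\|_1$. By 2(c), there is
therefore $\kappa>0$ such that $R(\cdot,v^\ee_t)\leq-2\kappa$ when $\rho(t)\geq v_+$ and $R(\cdot,v^\ee_t)\geq2\kappa$ when
$\rho(t)\leq v_-$. If $C_0\ee\leq\kappa$, we get $(\log\rho)'\leq-\kappa/\ee$ in the first case and $(\log\rho)'\geq\kappa/\ee$
in the second. So $\rho$ moves monotonically towards $[v_-,v_+]$ and never leaves this interval. By 3(c), it is bounded uniformly
in $\ee$ and reaches the interval in time $O(\ee)$. Finally, $\|u^\ee(t)\|_{L^1}\leq\rho(t)/\Psi_{\min}$ rules out blow-up.
\end{proof}

From now on $\ee<1$ is small enough for Proposition~\ref{prop:apriori} to hold. To discard the initial layer, set
\[
\bar v^\ee_t=v^\ee_{\max(t,C\ee)}\in\HH,\qquad a_\ee(t,x)=R(x,\bar v^\ee_t).
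\]
Then $a_\ee$ is bounded by $M$ and $M$-Lipschitz in $x$. By 2(b),
\begin{equation}
\label{eq:layer}
\int_0^\infty\sup_x\big|R(x,v^\ee_t)-a_\ee(t,x)\big|\,dt\leq C_1\ee,\qquad C_1=2AC^2.
\end{equation}

\section{The Feynman-Kac formula}
\label{sec:FK}

Let $B$ be a standard Brownian motion in $\RR^d$, and let
\[
\Delta_n(t)=\{(s_1,\dots,s_n):0<s_1<\dots<s_n<t\},
\]
a simplex of volume $t^n/n!$. We include the classical proof of the next formula by iteration (cf.~\cite{Kac}), since it applies
directly to $L^1$ solutions.

\begin{prop}
\label{prop:FK}
For $t$ in the interval of existence, and with $X=x+\sqrt\ee B$,
\begin{equation}
\label{eq:FK}
u^\ee(t,x)=\EE\exp\Big(-\frac{h_\ee(X_t)}{\ee}+\frac1\ee\int_0^tR(X_s,v^\ee_{t-s})\,ds\Big).
\end{equation}
\end{prop}

The right-hand side is continuous in $x$ by dominated convergence. As usual, $u^\ee(t,\cdot)$ denotes this continuous version.

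\begin{proof}
Let $\beta$ be a bound for $|b|$ on $[0,t]\times\RR^d$, and substitute~\eqref{eq:Duhamel} into itself repeatedly. The remainder of
order $n$ is $O((\beta t)^n/n!)$ in $L^1$, so
\[
u^\ee(t)=\sum_{n\geq0}\int_{\Delta_n(t)}P_{s_1}b_{t-s_1}P_{s_2-s_1}\cdots b_{t-s_n}P_{t-s_n}g\ ds_1\cdots ds_n.
\]
By independence of Brownian increments, the integrand at $x$ equals $\EE[g(X_t)\prod_kb_{t-s_k}(X_{s_k})]$. The $n$-th term is
therefore
\[
\EE\Big[g(X_t)\,\frac1{n!}\Big(\int_0^tb_{t-s}(X_s)\,ds\Big)^n\Big].
\]
The series is dominated by the integrable variable $g(X_t)e^{\beta t}$, and its sum is~\eqref{eq:FK}.
\end{proof}

\section{The small mutation limit}
\label{sec:limit}

The functions $v^\ee$ may oscillate, so their limit is described by a Young measure, as in~\cite{CH}.

\begin{lem}
\label{lem:Young}
Every sequence of values of $\ee$ tending to $0$ has a subsequence $(\ee_k)$ for which there is a measurable family
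$(\MM_s)_{s\geq0}$ of probability measures on $\HH$ such that, for all $t\geq0$ and all continuous $\varphi:[0,t]\to\RR^d$,
\begin{equation}
\label{eq:Young}
\lim_{k\to\infty}\int_0^tR(\varphi_s,v^{\ee_k}_s)\,ds=\int_0^t\!\int_\HH R(\varphi_s,y)\,\MM_s(dy)\,ds.
\end{equation}
\end{lem}

\begin{proof}
The probability measures $e^{-s}ds\,\delta_{\bar v^\ee_s}(dy)$ on $\RR_+\times\HH$ share their first marginal, and $\HH$ is
compact, so they are tight. A weak limit along a subsequence has the same first marginal, and hence disintegrates as
$e^{-s}ds\,\MM_s(dy)$. Integrate the function $e^s\mathbf 1_{s\leq t}R(\varphi_s,y)$, which is bounded, and continuous outside
the null set $\{t\}\times\HH$. Then use~\eqref{eq:layer} to replace $\bar v^\ee$ by $v^\ee$.
\end{proof}

Let $I_t(\varphi)=\frac12\int_0^t|\dot\varphi_s|^2ds$ if $\varphi$ is absolutely continuous, and $I_t(\varphi)=+\infty$
otherwise. (The factor $\frac12$, which corresponds to the operator $\frac\ee2\Delta$, is omitted by a misprint
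in~\cite[Theorem~4.2]{CH}.)

\begin{thm}
\label{thm:main}
Let $\ee_k\to0$ and $\MM$ satisfy~\eqref{eq:Young}. For all $(t,x)\in\RR_+\times\RR^d$, $\ee_k\log u^{\ee_k}(t,x)$ converges to
\begin{equation}
\label{eq:V}
V(t,x)=\sup_{\varphi_t=x}\Big\{-h(\varphi_0)+\int_0^t\!\int_\HH R(\varphi_s,y)\,\MM_s(dy)\,ds-I_t(\varphi)\Big\},
\end{equation}
where the supremum is over continuous paths $\varphi:[0,t]\to\RR^d$.
\end{thm}

The proof is based on the following inequality, whose error term does not involve the dimension.

\begin{lem}
\label{lem:Gauss}
Let $G$ be a standard Gaussian vector in a Euclidean space $\mathcal E$ of finite dimension $m$. Let $Q$ be a symmetric
nonnegative operator on $\mathcal E$, and put $\|z\|_Q=\langle Qz,z\rangle^{1/2}$. If $f:\mathcal E\to\RR$ satisfies
$|f(y+z)-f(y)|\leq\|z\|_Q$ for all $y,z$, then for all $\ee>0$,
\[
\Big|\ee\log\EE\,e^{f(\sqrt\ee G)/\ee}-\sup_{y\in\mathcal E}\Big\{f(y)-\frac{|y|^2}2\Big\}\Big|\leq\sqrt{\ee\,\EE\|G\|_Q^2}.
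\]
\end{lem}

\begin{proof}
Let $J(y)=f(y)-|y|^2/2$, $S=\sup J<\infty$ and $c=(2\pi\ee)^{-m/2}$. The expectation to be estimated is
$Z=c\int e^{J(y)/\ee}dy$, and the hypothesis reads
\begin{equation}
\label{eq:key}
\Big|J(y+z)-J(y)+\langle y,z\rangle+\frac{|z|^2}2\Big|\leq\|z\|_Q.
\end{equation}

For the lower bound, fix $y$ and integrate in $z$. By~\eqref{eq:key} and Jensen's inequality,
\[
Z=c\int e^{J(y+z)/\ee}dz\geq e^{J(y)/\ee}\,\EE\,e^{-(\langle y,G\rangle+\|G\|_Q)/\sqrt\ee}
\geq e^{(J(y)-\sqrt\ee\,\EE\|G\|_Q)/\ee}.
\]
Hence $\ee\log Z\geq S-(\ee\,\EE\|G\|_Q^2)^{1/2}$.

For the upper bound, take $y=\lambda Qz$ in~\eqref{eq:key}, with $\lambda>0$:
\[
J(z+\lambda Qz)\leq S+\|z\|_Q-\lambda\|z\|_Q^2-\frac{|z|^2}2\leq S+\frac1{4\lambda}-\frac{|z|^2}2.
\]
The linear map $z\mapsto z+\lambda Qz$ is a bijection with determinant at most $e^{\lambda\tr Q}$. Therefore
\[
Z=\det(\mathrm{Id}+\lambda Q)\ c\int e^{J(z+\lambda Qz)/\ee}dz\leq e^{\lambda\tr Q}\,e^{(S+1/(4\lambda))/\ee}.
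\]
Optimizing in $\lambda$ gives $\ee\log Z\leq S+\sqrt{\ee\tr Q}$, and $\tr Q=\EE\|G\|_Q^2$.
\end{proof}

We now apply this to paths, which we run backward in time as in~\eqref{eq:FK}. Call a pair $(a,h)$ \emph{admissible} if $h$ is
$L$-Lipschitz and $a:\RR_+\times\RR^d\to\RR$ is Borel, bounded by $M$ and $M$-Lipschitz in $x$. For such a pair, define
\begin{equation}
\label{eq:F}
\begin{gathered}
F_t(\psi)=-h(\psi_t)+\int_0^ta(t-s,\psi_s)\,ds,\\
V[a,h](t,x)=\sup_{\psi_0=x}\{F_t(\psi)-I_t(\psi)\}.
\end{gathered}
\end{equation}
The functional $F_t$ is Lipschitz for the uniform norm, with constant $K_t=L+Mt$. Since $\|\psi-x\|_\infty^2\leq2tI_t(\psi)$
when $\psi_0=x$, we have
\begin{equation}
\label{eq:coercive}
F_t(\psi)-I_t(\psi)\leq F_t(x)+K_t\sqrt{2tI_t(\psi)}-I_t(\psi),
\end{equation}
where $x$ also denotes the constant path. In particular $V[a,h]$ is finite.

\begin{prop}
\label{prop:compare}
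For every admissible pair and all $\ee>0$, $t\geq0$ and $x\in\RR^d$,
\[
\Big|\ee\log\EE\,e^{F_t(x+\sqrt\ee B)/\ee}-V[a,h](t,x)\Big|\leq K_t\sqrt{\ee\,d\,t}.
\]
\end{prop}

\begin{proof}
We may assume $t>0$. Let $f(\omega)=F_t(x+\omega)$. The measure $\nu=L\delta_t+M\,ds$ on $[0,t]$ has mass $K_t$, so
\[
|f(\omega+z)-f(\omega)|\leq\int|z_s|\,\nu(ds)\leq\Big(K_t\int|z_s|^2\,\nu(ds)\Big)^{1/2}.
\]
Let $\mathcal E_n$ be the space of paths starting at $0$ and affine between the times $kt/n$, with the Euclidean norm
$\sqrt{2I_t}$. On $\mathcal E_n$, the right-hand side above has the form $\|z\|_Q$. Write $\omega^n\in\mathcal E_n$ for the
interpolation of a path $\omega$ starting at $0$. The increments multiplied by $\sqrt{n/t}$ are orthonormal coordinates on
$\mathcal E_n$, so $B^n$ is a standard Gaussian vector of this space. By convexity $\EE|B^n_s|^2\leq d\cdot t$ for all $s$, whence
$\EE\|B^n\|_Q^2\leq K_t^2\,d\,t$. Lemma~\ref{lem:Gauss} yields
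\[
\Big|\ee\log\EE\,e^{f(\sqrt\ee B^n)/\ee}-\sup_{\mathcal E_n}(f-I_t)\Big|\leq K_t\sqrt{\ee\,d\,t}.
\]

Now let $n\to\infty$. For every continuous $\omega$, we have $\omega^n\to\omega$ uniformly and, by Jensen's inequality,
$I_t(\omega^n)\leq I_t(\omega)$. The supremum therefore tends to $V[a,h](t,x)$. The expectation converges by dominated
convergence, because $B^n_t=B_t$ gives $f(\sqrt\ee B^n)\leq-h(x)+L\sqrt\ee|B_t|+Mt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a(s,x)=\int_\HH R(x,y)\MM_s(dy)$. The pairs $(a,h)$ and $(a_\ee,h_\ee)$ are admissible. Denote their functionals by $F_t$
and $F^\ee_t$, and put $V^\ee=V[a_\ee,h_\ee]$. Reversing time in~\eqref{eq:V} shows that $V=V[a,h]$. By~\eqref{eq:FK},
\eqref{eq:layer} and Proposition~\ref{prop:compare},
\begin{equation}
\label{eq:rate}
\big|\ee\log u^\ee(t,x)-V^\ee(t,x)\big|\leq K_t\sqrt{\ee\,d\,t}+C_1\ee\qquad\text{for all }(t,x).
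\end{equation}

It remains to see that $V^{\ee_k}(t,x)\to V(t,x)$. By~\eqref{eq:coercive}, a path with $I_t(\psi)>2tK_t^2$ does worse than the
constant path. All the suprema can thus be restricted to the set $\{\psi_0=x,\ I_t(\psi)\leq2tK_t^2\}$, which is relatively
compact for the uniform norm by the Arzel\`a-Ascoli theorem. The functionals $F^{\ee_k}_t$ are $K_t$-Lipschitz, and they converge
pointwise to $F_t$ by~\eqref{eq:Young}, \eqref{eq:layer} and 3(b). They therefore converge uniformly on this set, and the suprema
converge.
\end{proof}

Thanks to~\eqref{eq:rate}, regularity only has to be checked on the variational problem.

\begin{thm}
\label{thm:reg}
The convergence in Theorem~\ref{thm:main} is uniform on compact subsets of $\RR_+\times\RR^d$. Moreover, for all $T>0$,
$s,t\in[0,T]$ and $x,y\in\RR^d$,
\begin{equation}
\label{eq:Lip}
|V(t,x)-V(s,y)|\leq K_T|x-y|+\Big(M+\frac{K_T^2}2\Big)|t-s|.
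\end{equation}
\end{thm}

\begin{proof}
Let $W$ be the value function~\eqref{eq:F} of any admissible pair. Translating paths shows that $W(t,\cdot)$ is $K_t$-Lipschitz.
Let $s<t$ and $\delta=t-s$. Cutting paths at time $\delta$, and bounding the potential by $M$ on the first piece, gives
\begin{equation}
\label{eq:DP}
\Big|W(t,x)-\sup_{\psi_0=x}\{W(s,\psi_\delta)-I_\delta(\psi)\}\Big|\leq M\delta.
\end{equation}
This supremum is at least $W(s,x)$, by the constant path. Since $I_\delta(\psi)\geq|\psi_\delta-x|^2/(2\delta)$, it is at most
\[
W(s,x)+\sup_{\ell\geq0}\Big\{K_T\ell-\frac{\ell^2}{2\delta}\Big\}=W(s,x)+\frac{K_T^2\delta}2.
\]
Thus $V$ and all the $V^\ee$ satisfy~\eqref{eq:Lip}. The pointwise convergence of $V^{\ee_k}$ is then locally uniform,
and~\eqref{eq:rate} concludes the proof.
\end{proof}

In~\cite[Theorem~4.3]{CH} the Lipschitz property is phrased on $\RR_+\times\RR^d$, but the constant obtained in the proof grows
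with $t$, as ours does. What is established, there and here, is Lipschitz continuity on every strip $[0,T]\times\RR^d$. We do not
claim a constant independent of $T$; see~\cite{KKS} for the growth of optimal velocities with general time-dependent potentials.

\section{The case of a finite trait space}
\label{sec:finite}

Let $E$ be a finite set, with mutation costs $\TT(i,j)\in(0,+\infty]$ for $i\neq j$, and set $\TT(i,i)=0$. The second model
of~\cite{CH} is
\begin{equation}
\label{eq:ODE}
\dot u^\ee(t,i)=\sum_{j\neq i}e^{-\TT(i,j)/\ee}\big(u^\ee(t,j)-u^\ee(t,i)\big)+\frac1\ee\,u^\ee(t,i)R(i,v^\ee_t),
\end{equation}
with $u^\ee(0,i)=e^{-h_\ee(i)/\ee}$ and $v^{l,\ee}_t=\sum_j\Psi_l(j)u^\ee(t,j)$. We keep the assumptions of
Section~\ref{sec:problem}, with sums in place of integrals and without regularity in the trait. We do not need the strict triangle
inequality on $\TT$ assumed in~\cite{CH}.

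Paths are now c\`adl\`ag functions $\psi:[0,t]\to E$, and their cost is
\[
I_t(\psi)=\sum_{0<s\leq t}\TT(\psi_{s-},\psi_s).
\]
With this cost we define $F_t$ and $V[a,h]$ by~\eqref{eq:F}. Let $c_\ee(i)=\sum_{j\neq i}e^{-\TT(i,j)/\ee}\in[0,|E|]$.

\begin{prop}
\label{prop:series}
For $t$ in the interval of existence of~\eqref{eq:ODE},
\begin{equation}
\label{eq:series}
u^\ee(t,i)=\sum_{n\geq0}\ \sum_{i=i_0\neq i_1\neq\dots\neq i_n}\ \int_{\Delta_n(t)}w(\psi)\,ds_1\cdots ds_n,
\end{equation}
where $\psi$ is the path which starts at $i$ and jumps to $i_k$ at time $s_k$, and
\[
w(\psi)=\exp\Big(\frac1\ee\Big[-h_\ee(\psi_t)+\int_0^tR(\psi_s,v^\ee_{t-s})\,ds-I_t(\psi)\Big]-\int_0^tc_\ee(\psi_s)\,ds\Big).
\]
\end{prop}

\begin{proof}
Put $p(s)=\exp\int_0^s\big(\ee^{-1}R(i,v^\ee_{t-\sigma})-c_\ee(i)\big)d\sigma$. Variation of constants gives
\[
u^\ee(t,i)=p(t)\,u^\ee(0,i)+\sum_{j\neq i}e^{-\TT(i,j)/\ee}\int_0^tp(s)\,u^\ee(t-s,j)\,ds.
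\]
Iterate this identity. For fixed $\ee$ and $t$, the remainder of order $n$ is $O((|E|t)^n/n!)$.
\end{proof}

In particular $u^\ee>0$. Since the mutation rates are at most $1$, inequality~\eqref{eq:rho} holds for~\eqref{eq:ODE}.
Proposition~\ref{prop:apriori}, estimate~\eqref{eq:layer} and Lemma~\ref{lem:Young} (for constant paths $\varphi$) then hold with
the same proofs.

\begin{thm}
\label{thm:finite}
Let $\ee_k\to0$ and $\MM$ satisfy~\eqref{eq:Young} for constant paths. Uniformly on compact subsets of $(0,\infty)\times E$,
$\ee_k\log u^{\ee_k}(t,i)$ converges to
\[
V(t,i)=\sup_{\psi_0=i}\Big\{-h(\psi_t)+\int_0^t\!\int_\HH R(\psi_s,y)\,\MM_{t-s}(dy)\,ds-I_t(\psi)\Big\}.
\]
\end{thm}

\begin{proof}
Define $a$, $F^\ee_t$ and $V^\ee$ as in the proof of Theorem~\ref{thm:main}, so that $V=V[a,h]$, and let $0<t\leq T$. Each jump
costs at least $\min_{i\neq j}\TT(i,j)>0$, whereas $F_t$ and $F^\ee_t$ are bounded uniformly in $t\leq T$ and small $\ee$. Hence
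there is $N$, independent of $t$ and $\ee$, such that the suprema defining $V$ and $V^\ee$ can be restricted to paths with at most
$N$ jumps.

Let $Z$ be the right-hand side of~\eqref{eq:series} with $w$ replaced by $e^{(F^\ee_t-I_t)/\ee}$. By~\eqref{eq:layer},
$|\log u^\ee(t,i)-\log Z|\leq C_1+|E|T$. Bounding the integrand by its supremum gives
\[
Z\leq e^{V^\ee(t,i)/\ee}\sum_{n\geq0}\frac{(|E|t)^n}{n!}=e^{V^\ee(t,i)/\ee+|E|t}.
\]

Conversely, take a path from $i$ with $n\leq N$ jumps, at times $\mathbf s=(s_1,\dots,s_n)$ in the closure of $\Delta_n(t)$. The
simplex $(1-\ee)\mathbf s+\ee\Delta_n(t)$ is contained in $\Delta_n(t)$ and has volume $(\ee t)^n/n!$. Replacing $\mathbf s$ by a
point of this simplex moves each jump by at most $\ee t$. This leaves $I_t$ and the final state unchanged, and modifies
$F^\ee_t$ by at most $2Mn\ee t$. Keeping only these paths in $Z$, and then optimizing over the original path, we obtain
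\[
Z\geq e^{V^\ee(t,i)/\ee-2MNT}\min_{0\leq n\leq N}\frac{(\ee t)^n}{n!}.
\]
Thus $\ee\log u^\ee-V^\ee=O(\ee|\log\ee|)$ uniformly on compact subsets of $(0,\infty)\times E$.

Finally, the primitives $t\mapsto\int_0^ta_{\ee_k}(s,j)\,ds$ are $M$-Lipschitz. By~\eqref{eq:Young} and~\eqref{eq:layer} they
converge to $\int_0^ta(s,j)\,ds$ pointwise, hence uniformly on $[0,T]$. For a path with at most $N$ jumps, the integral in
$F^{\ee_k}_t$ is a sum of at most $N+1$ increments of these primitives. Together with 3(b), this gives $V^{\ee_k}\to V$ uniformly
on $[0,T]\times E$.
\end{proof}

\begin{thm}
\label{thm:finite-reg}
For all $t>0$ and $i,j\in E$,
\begin{equation}
\label{eq:jump}
V(t,i)\geq V(t,j)-\TT(i,j).
\end{equation}
Each $V(\cdot,i)$ is $M$-Lipschitz on $(0,\infty)$. If $h(i)\leq h(j)+\TT(i,j)$ for all $i,j$, it is $M$-Lipschitz on $\RR_+$,
with $V(0,\cdot)=-h$.
\end{thm}

\begin{proof}
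Take a path starting at $j\neq i$, and replace its value by $i$ on $[0,\eta)$, where $\eta<t$ precedes its first jump. This adds
$\TT(i,j)$ to $I_t$ and changes $F_t$ by at most $2M\eta$. Letting $\eta\to0$ proves~\eqref{eq:jump}. The additional condition on
$h$ is exactly~\eqref{eq:jump} at time $0$.

Suppose that~\eqref{eq:jump} holds at time $s$, and let $t=s+\delta$ with $\delta>0$. Applying it along the successive jumps of a
path $\psi$ starting at $i$ gives $V(s,\psi_\delta)-I_\delta(\psi)\leq V(s,i)$, with equality for the constant path.
Inequality~\eqref{eq:DP} holds for $V$ by the same cutting argument, and it now reads $|V(t,i)-V(s,i)|\leq M\delta$.
\end{proof}

\end{document}
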